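\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\bf An elementary proof of the linear speed-up of combustion fronts in shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamel and Zlato\v s showed that the speed of a combustion front in a shear flow of amplitude $A$ is asymptotically linear in $A$, and identified the slope through a degenerate front problem. We give a short proof which uses no hypoelliptic theory. One application of the second derivative test shows that the speed divided by $A$ is a Lipschitz function of $1/A$, so the speed stays within a constant of a linear function. Regularity and uniqueness of the degenerate front follow from two barrier arguments, for all flow profiles whose level sets have measure zero. One clause of the original theorem, the boundedness of the transverse gradient of the limiting front for arbitrary profiles, is shown to be false. We prove it under the same condition on level sets.
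\end{abstract}

\section{Introduction and main results}

This paper deals with traveling fronts for the equation
\be\label{eqv}
v_t+A\,\alpha(y)\,v_x=\Delta v+f(v),\qquad (x,y)\in\Omega:=\R\times\T^{N-1},
\ee
where $N\ge1$ and the amplitude $A>0$ of the shear flow $q=(\alpha(y),0,\dots,0)$ is large. We fix $\delta\in(0,1]$ and take $\alpha\in C^{1,\delta}(\T^{N-1})$ and $f\in C^{1,\delta}([0,1])$. We suppose that, for some $\theta\in[0,1)$ and $\rho\in(0,1)$,
\be\label{f}
f=0\ \hbox{ on }[0,\theta]\cup\{1\},\qquad f>0\ \hbox{ on }(\theta,1),\qquad f'\le0\ \hbox{ on }[1-\rho,1].
\ee
The torus has measure $1$, and we write $\bar\alpha=\int_{\T^{N-1}}\alpha$ and $\Lambda=\|f'\|_\infty$.

A {\it traveling front} is a solution $v=u(x-ct,y)$ with $0<u<1$ which tends to $1$ as $x\to-\infty$ and to $0$ as $x\to+\infty$, uniformly in $y$. We use the following classical facts \cite{bh1,bn2}. If $\theta>0$, fronts exist for exactly one speed $c^*(Aq,f)$, and the profile $u_A$ is unique up to shifts and decreasing in $x$. If $\theta=0$, fronts exist exactly for the speeds $c\ge c^*(Aq,f)$, and each of these speeds has a profile decreasing in $x$. In this case the minimal speed is obtained as
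\be\label{cutoff}
c^*(Aq,f)=\lim_{\theta'\to0}c^*(Aq,f_{\theta'}),\qquad f_{\theta'}(u):=f(u)\chi(u/\theta'),\quad 0<\theta'\le1/4,
\ee
where $\chi$ is smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,+\infty)$.

With $\eps=1/A$ and $\gamma=c/A$, the rescaled profile $U(x,y)=u(Ax,y)$ solves
\be\label{eqeps}
\Delta_yU+\eps^2U_{xx}+(\gamma-\alpha(y))\,U_x+f(U)=0\quad\hbox{in }\Omega.
\ee
The limit $A\to+\infty$ thus leads to the degenerate problem
\be\label{eqU}
\left\{\begin{array}{l}
\Delta_yU+(\gamma-\alpha(y))\,U_x+f(U)=0\ \hbox{ in }\mathcal D'(\Omega),\qquad 0\le U\le1\ \hbox{ a.e.},\vspace{3pt}\\
U(-\infty,\cdot)=1\ \hbox{ and }\ U(+\infty,\cdot)=0\ \hbox{ uniformly in }\T^{N-1}.
\end{array}\right.
\ee
We call a function {\it classical} if it is $C^1$ and has continuous second derivatives in $y$. When $\eps>0$ we require it to be $C^2$.

Linear growth of $c^*(Aq,f)-A\bar\alpha$ for non-constant $\alpha$ was established by Kiselev and Ryzhik~\cite{kr}. Berestycki \cite{b} proved that $c^*(Aq,f)/A$ converges for KPP reactions and raised the question for $\theta>0$. It was answered by Hamel and Zlato\v s \cite{hz}. They first treat flows for which
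\be\label{horm}
\alpha\in C^\infty(\T^{N-1})\quad\hbox{and}\quad\sum_{1\le|\zeta|\le r}|D^\zeta\alpha|>0\ \hbox{ on }\T^{N-1}\ \hbox{ for some }r.
\ee
For these they prove uniqueness in \eqref{eqU}, using the Rothschild--Stein estimates and the Stroock--Varadhan maximum principle. Convergence of the speeds then follows by compactness and by approximation of $\alpha$. For $\theta=0$ they also need a degenerate Harnack inequality \cite{hz2} and a min-max formula for the speed. Ding, Zhang and Zhang \cite{dzz} recently treated bistable reactions, again deducing convergence of the speeds from uniqueness under \eqref{horm}.

Here the speeds for two different amplitudes are compared directly, without reference to \eqref{eqU}. The remaining assertions then need only interior estimates and maximum principles for uniformly elliptic and parabolic equations. We begin with the case $\theta>0$.

\begin{theo}\label{th1}
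Assume \eqref{f} with $0<\theta<1$.

{\rm(i)} There is $\gamma^*=\gamma^*(q,f)\ge\bar\alpha$, with equality only if $\alpha$ is constant, such that
\be\label{rate}
|c^*(Aq,f)-\gamma^*A|\le2\sqrt\Lambda\quad\hbox{for all }A>0.
\ee
In particular, $c^*(Aq,f)/A\to\gamma^*$ as $A\to+\infty$.

{\rm(ii)} Let $U_A(x,y)=u_A(Ax,y)$ be shifted so that $\max U_A(0,\cdot)=\theta$. Every sequence $A_n\to+\infty$ has a subsequence along which $U_{A_n}$ converges a.e.\ to a solution $U$ of \eqref{eqU} with $\gamma=\gamma^*$. This solution is non-increasing in $x$, and $\nabla_yU\in L^2(\Omega)$.

{\rm(iii)} If the set $\{\alpha=\gamma^*\}$ has measure zero, then the solution of \eqref{eqU} with $\gamma=\gamma^*$ is unique up to shifts in $x$. It is classical, belongs to $C^{1,\delta}(\Omega)$, and satisfies $\nabla_yU\in L^\infty(\Omega)$, $0<U<1$ and $U_x<0$. If all level sets of $\alpha$ have measure zero, in particular if \eqref{horm} holds, then moreover \eqref{eqU} has no solution with $\gamma\ne\gamma^*$.
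\end{theo}

To see that \eqref{horm} makes every level set $E$ of $\alpha$ null, recall that the gradient of a smooth function vanishes a.e.\ on each of its level sets. By induction, all $D^\zeta\alpha$ with $|\zeta|\ge1$ vanish a.e.\ on $E$, so $|E|=0$.

For zero ignition temperature we obtain the following. Unlike in \cite{hz}, the hypothesis $f\in C^{1,1}$ is not needed.

\begin{theo}\label{th2}
Assume \eqref{f} with $\theta=0$. Then $\gamma^*=\gamma^*(q,f):=\lim_{\theta'\to0}\gamma^*(q,f_{\theta'})$ exists, and $c^*(Aq,f)-\gamma^*A$ is bounded for $A>0$. For each $\gamma\ge\gamma^*$, problem \eqref{eqU} has a solution which is non-increasing in $x$ and has $\nabla_yU\in L^2(\Omega)$. Conversely, if $(\gamma,U)$ solves \eqref{eqU} and $\{\alpha=\gamma\}$ has measure zero (as it does under \eqref{horm}), then $U$ is classical, $\nabla_yU\in L^\infty(\Omega)$, and $\gamma\ge\gamma^*$.
\end{theo}

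These results contain all assertions of Theorems 1.1 and 1.5 of \cite{hz} (numbered as in the arXiv version), with one exception. It is stated there that $\nabla_yU\in L^\infty(\Omega)$ for {\it every} $\alpha$. That clause cannot be proved, because it is false.

\begin{pro}\label{counter}
Let $N=3$. There are $\alpha\in C^\infty(\T^2)$ and $f$ satisfying \eqref{f} with $\theta>0$ such that no solution $(\gamma,U)$ of \eqref{eqU} has $\nabla_yU\in L^\infty(\Omega)$.
\end{pro}

\begin{rem}{\rm
The example has a variant with $\theta=0$ (Remark \ref{rem0}). It shows that the bound on $\|\nabla_yU_A\|_\infty$ in \cite[Lemma 2.1]{hz}, deduced there from \cite{bh2}, does not hold uniformly in $A$ for general $\alpha$. We do not decide whether $\nabla_yU$ is always bounded in the special case $N=2$.
}\end{rem}

Several ideas below come from earlier work. From \cite{hz} we take the rescaling, the integral identities and $W^{1,1}$ compactness of Section \ref{sec2}, the anisotropic mollification, and the argument that $\gamma-\alpha$ changes sign. The sliding argument is also adapted from there. Convolution in $x$ is used in \cite{dzz} to obtain uniform limits at infinity, as it is here; that paper claims a bound on $\nabla_yU$ only under \eqref{horm}. Lemma \ref{key} applies to front speeds the doubling of variables from viscosity theory \cite{cil}, in the form that gives continuous dependence on the square root of the diffusion matrix \cite{jk}. Lemma \ref{small} is a version of the maximum principle in domains of small measure, which, like the sliding method, is found in \cite{bn1}. The barrier in Lemma \ref{smp} is Hopf's, used as in \cite{n}.

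\section{Existence of solutions of \eqref{eqU} for $\theta\in[0,1)$}\label{sec2}

We first record two elementary facts. Since the Green function of the torus has an integrable gradient,
\be\label{grad}
\|\nabla g\|_{L^\infty(\T^{N-1})}\le C\|\Delta g\|_{L^\infty(\T^{N-1})}.
\ee
Next, if $U:\Omega\to[0,1]$ solves the equation in \eqref{eqU}, then integration in $y$ shows that
\be\label{flux}
F(x):=\int_{\T^{N-1}}(\gamma-\alpha)\,U(x,y)\,dy\qquad\hbox{satisfies}\qquad F'(x)=-\int_{\T^{N-1}}f(U(x,y))\,dy
\ee
in $\mathcal D'(\R)$. We identify $F$ with its Lipschitz representative.

\begin{pro}\label{comp}
Let $A_n\to+\infty$ and $\gamma_n\to\gamma$. Let $U_n$ be rescaled profiles, decreasing in $x$, of fronts with amplitudes $A_n$ and speeds $A_n\gamma_n$. Then $\gamma\ge\bar\alpha$, with equality only if $\alpha$ is constant. Suppose that $\max U_n(0,\cdot)=s$, where $s=\theta$ if $\theta>0$ and $s=1/2$ if $\theta=0$. Then a subsequence of $(U_n)$ converges a.e.\ to a solution $U$ of \eqref{eqU} which is non-increasing in $x$ and has $\nabla_yU\in L^2(\Omega)$.
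\end{pro}

\begin{proof}
In the first two steps, $s$ is any number in $(0,1)$ and $\max U_n(0,\cdot)=s$.

{\it Step 1: compactness.} By elliptic estimates, $U_{n,x}\to0$ as $x\to\pm\infty$ for each $n$. Integrating \eqref{eqeps} against $1$ and against $U_n$ gives
$$\int_\Omega f(U_n)=\gamma_n-\bar\alpha,\qquad\int_\Omega|\nabla_yU_n|^2\le\int_\Omega f(U_n)U_n-\frac{\gamma_n-\bar\alpha}2\le\frac{\gamma_n-\bar\alpha}2.$$
Also $\int_\Omega|U_{n,x}|=1$, so $(U_n)$ is bounded in $W^{1,1}_{\rm loc}$. A subsequence converges a.e.\ to a function $U$ which is non-increasing in $x$, solves the equation in \eqref{eqU}, and satisfies
\be\label{energy}
\int_\Omega f(U)\le\gamma-\bar\alpha,\qquad\int_\Omega|\nabla_yU|^2\le\frac{\gamma-\bar\alpha}2.
\ee

{\it Step 2: uniform limits at infinity.} Let $W_n$ and $W$ be the convolutions in $x$ of $U_n$ and $U$ with a fixed smooth probability density supported in $[-1,1]$. Then $W_{n,x}$ and $W_{n,xx}$ are uniformly bounded, and so is $\Delta_yW_n$ by \eqref{eqeps}. By \eqref{grad} the $W_n$ are uniformly Lipschitz, so they converge to $W$ locally uniformly. Monotonicity gives
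$$W_n(x+1,y)\le U_n(x,y)\le W_n(x-1,y),$$
and the same holds for $U$ and $W$. Being Lipschitz and monotone in $x$, the function $W$ has uniform limits $\ell_\pm$ as $x\to\pm\infty$, and hence so does $U$. These limits are constants because $\nabla_yW\in L^2(\Omega)$, and they are zeros of $f$ because $f(U)\in L^1(\Omega)$. Finally $\max W(1,\cdot)\le s\le\max W(-1,\cdot)$, so
$$\ell_+\le s\le\ell_-.$$

{\it Step 3: conclusion.} By \eqref{energy}, $\gamma\ge\bar\alpha$. Suppose that $\gamma=\bar\alpha$, and shift the $U_n$ so that $s\in(\theta,1)$. Then $\ell_+<s<\ell_-$, while \eqref{energy} gives $f(U)=0$ and $\nabla_yU=0$. So $U$ is a non-constant function of $x$ alone with $(\gamma-\alpha)U_x=0$, and $\alpha$ is constant.

Now take $s$ as in the statement. If $\theta=0$, Step 2 already gives $\ell_+=0$ and $\ell_-=1$. If $\theta>0$ and $\alpha$ is constant, then $u_A$ does not depend on $A$, so $\gamma=\alpha$ and $U={\bf 1}_{\{x<0\}}$. There remains the case $s=\theta>0$ and $\gamma>\bar\alpha$. Since $f(U_n)=0$ for $x\ge0$, integrating \eqref{eqeps} over $(x,+\infty)\times\T^{N-1}$ yields
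$$\int_{\T^{N-1}}\big(A_n^{-2}U_{n,x}+(\gamma_n-\alpha)U_n\big)(x,y)\,dy=0\quad\hbox{for }x>0.$$
Passing to the limit in distributions, we get $F=0$ on $(0,+\infty)$. As $F(\pm\infty)=(\gamma-\bar\alpha)\ell_\pm$, it follows that $\ell_+=0$. Then \eqref{flux} gives $\int_\Omega f(U)=(\gamma-\bar\alpha)\ell_->0$. Thus $U>\theta$ on a set of positive measure, so $\ell_->\theta$, and therefore $\ell_-=1$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec3}

\subsection{Convergence of the speeds}

The following lemma is the heart of the proof. It allows $\eps$ or $\eps'$ to vanish and does not require monotonicity.

\begin{lem}\label{key}
Let $\theta>0$ and $\eps,\eps'\ge0$. Let $u,v:\Omega\to[0,1]$ be classical, have the limits in \eqref{eqU}, and satisfy
$$\Delta_yu+\eps^2u_{xx}+(\gamma-\alpha)u_x+f(u)\ \ge\ 0\ \ge\ \Delta_yv+\eps'^2v_{xx}+(\gamma'-\alpha)v_x+f(v).$$
Then $\gamma-\gamma'\le2\sqrt\Lambda\,|\eps-\eps'|$.
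\end{lem}

\begin{proof}
Otherwise there is $\lambda>0$ with
$$\mu:=(\gamma-\gamma')\lambda-(\eps-\eps')^2\lambda^2>\Lambda.$$
Choose $R$ such that $u\le\theta$ for $x\ge R$ and $v\ge1-\rho$ for $x\le-R$. Then choose $\sigma>0$ with $\Lambda\sigma<(\mu-\Lambda)e^{-2\lambda R}$, and set
$$\phi(z)=e^{-\lambda z}+\sigma,\qquad\kappa=\sup_{x,x',y}\frac{u(x,y)-v(x',y)}{\phi(x-x')}\in(0,1/\sigma].$$
The supremum is attained. Indeed, where the quotient exceeds $\kappa/2$ we have $u-v>\kappa\sigma/2$, which bounds $x$ from above and $x'$ from below. There we also have $\phi(x-x')<2/\kappa$, which bounds $x-x'$ from below.

So $u(x,y)-v(x',y)-\kappa\phi(x-x')$ has a zero maximum at some point $(x,x',y)$. Put $z=x-x'$, and evaluate $u$ at $(x,y)$ and $v$ at $(x',y)$. Then
$$u_x=v_x=\kappa\phi'(z),\qquad\Delta_yu-\Delta_yv\le0,\qquad\eps^2u_{xx}-\eps'^2v_{xx}\le\kappa(\eps-\eps')^2\phi''(z).$$
The last inequality is the second derivative test in the direction $(\eps,\eps',0)$. When we subtract the two differential inequalities, the terms containing $\alpha(y)$ cancel, and we find
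$$\kappa\mu e^{-\lambda z}\le f(u)-f(v)\le\Lambda(u-v)=\Lambda\kappa(e^{-\lambda z}+\sigma).$$
In particular $f(u)>f(v)$ and $u>v$. By \eqref{f} this forces $u>\theta$ and $v<1-\rho$, so $z<2R$. But then $(\mu-\Lambda)e^{-2\lambda R}\le\Lambda\sigma$, contrary to the choice of $\sigma$.
\end{proof}

Applying the lemma to $U_A$ and $U_B$, in both orders, we obtain
$$\left|\frac{c^*(Aq,f)}A-\frac{c^*(Bq,f)}B\right|\le2\sqrt\Lambda\,\left|\frac1A-\frac1B\right|\qquad\hbox{for all }A,B>0.$$
Hence $c^*(Bq,f)/B$ has a limit $\gamma^*$ as $B\to+\infty$, and \eqref{rate} holds. Together with Proposition~\ref{comp}, this proves parts (i) and (ii).

\subsection{Regularity and the strong maximum principle}\label{sec32}

In this subsection $\theta\in[0,1)$ and $\gamma\in\R$ are arbitrary. We write
$$b=\gamma-\alpha,\qquad L=\Delta_y+b(y)\partial_x,\qquad\|\cdot\|=\|\cdot\|_{L^\infty(\Omega)}.$$
Where $b\neq0$, the operator $L$ is parabolic, with time variable $-x$ if $b>0$ and $x$ if $b<0$. The two lemmas below carry information across the set $\{b=0\}$.

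Suppose that $w$ and $Lw$ are bounded. Let $w_\tau$ be the mollification of $w$ at scale $\tau$ in $x$ and at scale $\tau^2$ in $y$. Mollification in $x$ commutes with $L$ and makes the $x$-derivative $O(1/\tau)$, and $b$ varies by $O(\tau^2)$ on the scale $\tau^2$. Therefore
\be\label{moll}
\|Lw_\tau-(Lw)_\tau\|\le C\tau\|w\|.
\ee

\begin{lem}\label{small}
Assume that $\{b=0\}$ has measure zero. For each $\beta>0$ there is a compact set $K\subset\{b\ne0\}$ such that
$$\|w\|\le\|w\|_{L^\infty(\R\times K)}+\beta\|Lw\|\qquad\hbox{whenever }w,Lw\in L^\infty(\Omega).$$
\end{lem}

\begin{proof}
Take a smooth $\xi:\T^{N-1}\to[0,1]$ which equals $1$ on an open set $\omega\supset\{b=0\}$ and has support of small measure. Solve $-\Delta\psi=2(\xi-\int\xi)$ on $\T^{N-1}$ with $\min\psi=0$. We have $\max\psi\le C\|\xi\|_{L^N}$. So if the support is small enough, then $0\le\psi\le\beta$, and $-\Delta\psi\ge1$ in $\omega$.

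Let $w$ be smooth and bounded, and let $m>\|Lw\|$. For small $\sigma>0$, the function $z=w-m\psi-\sigma\sqrt{1+x^2}$ satisfies $Lz>0$ in $\R\times\omega$. Its maximum over $\Omega$ is therefore attained outside $\R\times\omega$. Letting $\sigma\to0$ and $m\to\|Lw\|$, and doing the same for $-w$, we get
$$\|w\|\le\sup_{\R\times(\T^{N-1}\setminus\omega)}|w|+\beta\|Lw\|.$$
For general $w$, apply this to $w_\tau$ and use \eqref{moll}. The lemma follows, with $K$ any compact neighborhood of $\T^{N-1}\setminus\omega$ contained in $\{b\ne0\}$.
\end{proof}

\begin{pro}\label{reg}
Assume that $\{b=0\}$ has measure zero, and let $U$ solve \eqref{eqU}. Then $U$ is classical, and $\nabla U$ is bounded and uniformly $\delta$-H\"older in $\Omega$. Moreover $V=U_x$ solves $LV=-f'(U)V$ in $\mathcal D'(\Omega)$ and is classical where $b\ne0$.
\end{pro}

\begin{proof}
We use the interior $L^p$ and Schauder estimates for parabolic equations \cite{lie} in the following form. If $w$ and $Lw$ are bounded on a strip on which $b$ is bounded away from $0$, then $w$ is uniformly H\"older on smaller strips. If $Lw$ is also uniformly H\"older, then $w_x$ and $D_y^2w$ are bounded and H\"older on smaller strips. (For distributional solutions, first convolve in $x$.) Apply this to $U$, and then to $V$, which solves $LV=-f'(U)V$ where $b\ne0$. It shows that $V$ is classical there, and that $V$ and $V_x$ are bounded on $\R\times K$ for each compact $K\subset\{b\ne0\}$.

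Let $K$ be given by Lemma \ref{small} with $\beta=1/(2\Lambda)$, and let $D_hw=w(\cdot+h,\cdot)-w$ for $0<h\le1$. Since $\|LD_hU\|\le\Lambda\|D_hU\|$, the lemma gives
$$\|D_hU\|\le2\|D_hU\|_{L^\infty(\R\times K)}\le Ch.$$
Thus $V$ is bounded, and $LV=-f'(U)V$ in all of $\Omega$. Consequently $\|LD_hV\|\le\Lambda\|D_hV\|+Ch^\delta$, and the lemma now gives
$$\|D_hV\|\le Ch^\delta.$$

It remains to deal with the variable $y$. From $\Delta_yU=-bV-f(U)$ and \eqref{grad} we get $\|\nabla_yU\|\le C$ and $\|D_h\nabla_yU\|\le Ch^\delta$. Since $\|V-h^{-1}D_hU\|\le Ch^\delta$, the function $V$ is continuous and
$$|V(x,y)-V(x,y')|\le Ch^\delta+Ch^{\delta-1}|y-y'|.$$
The choice $h=|y-y'|$ for nearby $y,y'$ shows that $V\in C^\delta(\Omega)$. Hence $\Delta_yU\in C^\delta(\Omega)$, and the Schauder estimates on $\T^{N-1}$ show that $D_y^2U$ is bounded and continuous. So $\nabla_yU$ is Lipschitz in $y$, and we have already seen that it is $\delta$-H\"older in $x$.
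\end{proof}

\begin{lem}\label{smp}
Let $w\ge0$ be bounded and continuous, with $Lw$ bounded and $Lw\le\Lambda w$.

{\rm(a)} If $w(x_0,y_0)>0$, then $w(x_0,\cdot)>0$ on $\T^{N-1}$.

{\rm(b)} If $b$ takes both signs and $w$ is classical where $b\ne0$, then $w>0$ in $\Omega$ or $w\equiv0$.
\end{lem}

\begin{proof}
(a) Extend $w$ periodically to $\R^N$ and move $(x_0,y_0)$ to the origin. Choose $r,c>0$ such that $w\ge c$ for $|x|,|y|\le r$. For $R>r$ put
$$g=1-\frac{x^2}{r^2}-\frac{|y|^2}{R^2},\qquad G=\{g>0,\ |y|>r\},\qquad\Phi=c\,e^{-k}(e^{kg}-1).$$
Since $|\nabla_yg|\ge2r/R^2$ in $G$, we have $L\Phi\ge\Lambda\Phi$ in $G$ for large $k$. Also $\Phi\le w$ on $\partial G$. By \eqref{moll}, $z=w_\tau-\Phi$ satisfies $Lz\le\Lambda z+O(\tau)$ in $G$. At an interior minimum of $z$ we have $Lz\ge0$, so $z\ge-O(\tau)$ there. Letting $\tau\to0$ gives $w\ge\Phi$ in $G$. Thus $w(0,y)>0$ for $|y|<R$, and $R$ is arbitrary.

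(b) If $w$ has a zero, then by (a) it vanishes on a whole section $\{x_0\}\times\T^{N-1}$. By the parabolic strong maximum principle, it vanishes on $(x_0,+\infty)\times\{b>0\}$ and on $(-\infty,x_0)\times\{b<0\}$. So every section contains a zero, and $w\equiv0$ by (a).
\end{proof}

\subsection{Uniqueness for \eqref{eqU} when $0<\theta<1$}\label{sec33}

We now prove part (iii). Let $(\gamma,U)$ solve \eqref{eqU}, with $\{\alpha=\gamma\}$ of measure zero. By Proposition \ref{reg}, $U$ is classical and has the regularity stated in the theorem. Lemma \ref{key}, applied to $U$ and $U_A$ in both orders, gives $|\gamma-c^*(Aq,f)/A|\le2\sqrt\Lambda/A$. Hence $\gamma=\gamma^*$.

Let $a$ be the least number such that $U\le\theta$ on $[a,+\infty)\times\T^{N-1}$. Then $\max U(a,\cdot)=\theta>0$, while \eqref{flux} gives $\int b\,U(a,y)\,dy=0$. As $b\ne0$ a.e., $b$ must take both signs. So Lemma \ref{smp}(b) is available, and applied to $U$ and $1-U$ it yields $0<U<1$.

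Let $U'$ be another solution with the same speed. Choose $R$ such that $U\le\theta$ for $x\ge R$ and $U'\ge1-\rho$ for $x\le-R$. For $h\in\R$ set $w_h=U'-U(\cdot+h,\cdot)$, so that
$$Lw_h=f(U(\cdot+h,\cdot))-f(U')\le\Lambda|w_h|.$$
We claim that
\be\label{claim}
w_h\ge0\ \hbox{ on }\{-R\le x\le R-h\}\quad\Longrightarrow\quad w_h\ge0\ \hbox{ in }\Omega.
\ee
Suppose not. Since $w_h\to0$ as $x\to\pm\infty$, it has a minimum $-m<0$. Wherever $w_h<0$, we have $U(\cdot+h,\cdot)\le\theta$ or $U'\ge1-\rho$, so $Lw_h\le0$ by \eqref{f}. Therefore $L(w_h+m)\le\Lambda(w_h+m)$ in all of $\Omega$. Lemma \ref{smp}(b) gives $w_h\equiv-m$, which is absurd.

By \eqref{claim}, $w_h\ge0$ for all $h>2R$, whereas this fails for very negative $h$. Let $h_*$ be the least $h$ with $w_h\ge0$ in $\Omega$. If $w_{h_*}\not\equiv0$, then $w_{h_*}>0$ by Lemma \ref{smp}(b). By continuity, the hypothesis of \eqref{claim} then holds for $h$ slightly smaller than $h_*$, contradicting minimality. Thus $U'=U(\cdot+h_*,\cdot)$.

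In particular $U$ is a shift of the solution from part (ii), so $U_x\le0$. Finally, Proposition \ref{reg} allows us to apply Lemma \ref{smp}(b) to $-U_x\not\equiv0$, which gives $U_x<0$. This proves Theorem~\ref{th1}.\hfill$\Box$

\section{Proof of Theorem \ref{th2}}

Each $f_{\theta'}$ satisfies \eqref{f} with a positive ignition temperature. Since $f(u)\le\Lambda u$, we have $\|f_{\theta'}'\|_\infty\le\Lambda_1:=\Lambda(1+2\|\chi'\|_\infty)$. So \eqref{rate} gives
$$\left|\frac{c^*(Aq,f_{\theta'})}A-\gamma^*(q,f_{\theta'})\right|\le\frac{2\sqrt{\Lambda_1}}A\qquad\hbox{for all $A$ and $\theta'$}.$$
By \eqref{cutoff}, the upper and lower limits of $\gamma^*(q,f_{\theta'})$ as $\theta'\to0$ both lie within $2\sqrt{\Lambda_1}/A$ of $c^*(Aq,f)/A$, for every $A$. They therefore have a common value $\gamma^*$, and $|c^*(Aq,f)-\gamma^*A|\le2\sqrt{\Lambda_1}$.

Given $\gamma\ge\gamma^*$, take $A_n=n$ and $\gamma_n=\max(\gamma,c^*(nq,f)/n)\to\gamma$. Decreasing fronts with speeds $n\gamma_n$ exist, and Proposition \ref{comp} provides the required solution of \eqref{eqU}.

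Conversely, let $(\gamma,U)$ solve \eqref{eqU} with $\{\alpha=\gamma\}$ of measure zero. By Proposition \ref{reg}, $U$ is classical and has bounded gradient. Since $f_{\theta'}\le f$, we may apply Lemma \ref{key} to the reaction $f_{\theta'}$, with $u$ its rescaled front at amplitude $A$ and $v=U$. This gives $c^*(Aq,f_{\theta'})/A-\gamma\le2\sqrt{\Lambda_1}/A$. Letting $A\to+\infty$ and then $\theta'\to0$, we obtain $\gamma\ge\gamma^*$.\hfill$\Box$

\section{Proof of Proposition \ref{counter}}

This section is not used in the proofs above. We choose $\alpha$ to attain its maximum on a plateau with a reentrant corner. In polar coordinates $(r,\vartheta)$ on $\T^2=[-1/2,1/2]^2$, let
$$D=\{0<r<1/4,\ |\vartheta|<3\pi/4\},$$
and let $\alpha\in C^\infty(\T^2)$ vanish on $\overline D$ and be negative elsewhere.

Fix a disc $B=B(y_0,R)$ with $\overline B\subset D$, and numbers $0<\theta<s_1<s_2<1$. Let $H$ be smooth and non-decreasing, with $H(t)=t$ for $t\le s_1$ and $H(t)=s_2$ for large $t$. The function $\psi(y)=H(\ln(R/|y-y_0|))$ is smooth on $\overline B$, vanishes on $\partial B$, and is harmonic where $\psi<s_1$. Take any $f_0$ satisfying \eqref{f} with this $\theta$, and put $f=Mf_0$ with $M$ so large that
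$$\Delta\psi+f(\psi)\ge0\quad\hbox{in }B.$$

Let $(\gamma,U)$ solve \eqref{eqU}. If $\gamma<0$, then $U$ is a classical solution of the parabolic equation $|\gamma|U_x=\Delta_yU+f(U)$ in $\R\times D$. We have $U(x,\cdot)\ge\psi$ in $B$ for very negative $x$, hence for all $x$ by the comparison principle. This contradicts $U(+\infty,\cdot)=0$. So $\gamma\ge0$, and $b=\gamma-\alpha$ is nonnegative everywhere and positive outside $\overline D$.

Suppose now that $\nabla_yU$ is bounded. Let $a$ be the least number such that $U\le\theta$ a.e.\ in $(a,+\infty)\times\T^2$. By \eqref{flux}, $F(a)=0$. For a.e.\ $x$, the section $U(x,\cdot)$ has the following properties:
\begin{itemize}
\item it is Lipschitz with constant $\|\nabla_yU\|_\infty$;
\item it satisfies $\int b\,U(x,y)\,dy=F(x)$;
\item if $\gamma=0$, it is superharmonic in $D$, because $\Delta_yU=-f(U)$ there.
\end{itemize}
By the definition of $a$, there are such points $x_n\uparrow a$ with $\max U(x_n,\cdot)>\theta$. Along a subsequence, $U(x_n,\cdot)$ converges uniformly to a Lipschitz function $W\ge0$ with
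$$\max W\ge\theta,\qquad\int_{\T^2}b\,W=F(a)=0.$$
It follows that $\gamma=0$, that $W=0$ outside $D$, and that $W$ is superharmonic in $D$. Hence $W(0)=0$ and $W>0$ in $D$.

On the sector $D'=\{0<r<1/8,\ |\vartheta|<2\pi/3\}$, the function $r^{3/4}\cos(3\vartheta/4)$ is harmonic and vanishes on the two straight sides. The remaining part of $\partial D'$ lies in a compact subset of $D$. So the minimum principle gives $W\ge c\,r^{3/4}\cos(3\vartheta/4)$ in $D'$ for some $c>0$. This is impossible for a Lipschitz function with $W(0)=0$.\hfill$\Box$

\begin{rem}\label{rem0}{\rm
For an example with $\theta=0$, keep $\alpha$ and take $f(u)=Mu(1-u)$, with $M/2$ larger than the first Dirichlet eigenvalue of $B$. We have $\gamma^*(q,f_{\theta'})\le0$, since otherwise $b$ would be positive, contrary to the change of sign found in Subsection \ref{sec33}. So $\gamma=0$ is an admissible speed in Theorem \ref{th2}. Let $U$ be any solution with this speed, and define $a$ as above with $1/2$ in place of $\theta$. For a.e.\ $x>a$ we have $\Delta_yU+\frac M2U\le0$ in $D$, which forces $U(x,\cdot)=0$ in $B$. Lemma \ref{smp}(a), applied to convolutions of $U$ in $x$, then gives $U=0$ for $x>a$. Thus $F(a)=0$, and the argument above shows that $\nabla_yU$ is unbounded.
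}\end{rem}

\begin{thebibliography}{99}

\bibitem{b} H. Berestycki, The influence of advection on the propagation of fronts in reaction-diffusion equations, in {\it Nonlinear PDEs in Condensed Matter and Reactive Flows}, NATO Science Series C 569, Kluwer.

\bibitem{bh1} H. Berestycki and F. Hamel, Front propagation in periodic excitable media, {\it Comm. Pure Appl. Math.} {\bf 55} (2002), 949--1032.

\bibitem{bh2} H. Berestycki and F. Hamel, Gradient estimates for elliptic regularizations of semilinear parabolic and degenerate elliptic equations, {\it Comm. Partial Differential Equations} {\bf 30} (2005), 139--156.

\bibitem{bn1} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, {\it Bol. Soc. Brasil. Mat.} {\bf 22} (1991), 1--37.

\bibitem{bn2} H. Berestycki and L. Nirenberg, Travelling fronts in cylinders, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 9} (1992), 497--572.

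\bibitem{cil} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, {\it Bull. Amer. Math. Soc.} {\bf 27} (1992), 1--67.

\bibitem{dzz} W. Ding, M. Zhang and Z. Zhang, Bistable traveling fronts in strong shear flows: speed and profile asymptotics, arXiv:2609.25855 (2026).

\bibitem{hz} F. Hamel and A. Zlato\v s, Speed-up of combustion fronts in shear flows, {\it Math. Ann.} {\bf 356} (2013), 845--867; arXiv:1112.3199.

\bibitem{hz2} F. Hamel and A. Zlato\v s, The Harnack inequality for a class of degenerate elliptic operators, arXiv:1112.3200.

\bibitem{jk} E. R. Jakobsen and K. H. Karlsen, Continuous dependence estimates for viscosity solutions of fully nonlinear degenerate parabolic equations, {\it J. Differential Equations} {\bf 183} (2002), 497--525.

\bibitem{kr} A. Kiselev and L. Ryzhik, Enhancement of the traveling front speeds in reaction-diffusion equations with advection, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 18} (2001), 309--358.

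\bibitem{lie} G. M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{n} L. Nirenberg, A strong maximum principle for parabolic equations, {\it Comm. Pure Appl. Math.} {\bf 6} (1953), 167--177.

\end{thebibliography}

\end{document}
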